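\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fb}{f_{\mathrm{bip}}}
\newcommand{\codeg}{\operatorname{codeg}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{problem}[lemma]{Problem}
\newtheorem*{defn*}{Definition}

\title{On the maximal anti-Ramsey problem for bipartite graphs of diameter three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(n,e,H)$ be the fewest colors with which some graph on $n$ vertices with at least $e$ edges can be edge-colored so that all its copies of $H$ are rainbow. The problem of determining this function goes back to Burr, Erd\H{o}s, Graham, and S\'os. We consider bipartite graphs $H$ of diameter three with an induced matching of size two, a family which contains the hexagon, the cube, and almost all bipartite graphs. For every such $H$, we prove that
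$$f(n,e,H)=\Theta\left(e^3/n^4\right)$$
whenever $e\ge 2^{-\frac12\sqrt{\log n}}\,n^2$, with absolute implied constants. At small fixed densities we find the leading constant up to a factor of two, and exactly if the host graph is required to be bipartite. We also show that when $\mu n^2$ edges are missing, the largest possible saving is $e-f(n,e,H)=(2^{-5/3}+o(1))\mu^{4/3}n^2$, as $n\to\infty$ and then $\mu\to 0$.
\end{abstract}

\section{Introduction}
\noindent A subgraph of an edge-colored graph is {\it rainbow} if no color appears on it twice. While Ramsey theory looks for conditions that force monochromatic subgraphs, anti-Ramsey theory, which began with the work of Erd\H{o}s, Simonovits, and S\'os \cite{ESS}, looks for conditions that force rainbow ones. Burr, Erd\H{o}s, Graham, and S\'os \cite{BEGS} proposed a variant in which \emph{all} copies of a given graph have to be rainbow. Here we are free to choose both the host graph and the coloring, and the aim is to use few colors.

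\begin{defn*}
For a graph $H$, the \emph{maximal anti-Ramsey function} $f(n,e,H)$ is the smallest $r$ such that some graph with $n$ vertices and at least $e$ edges has an $r$-edge-coloring under which all copies of $H$ are rainbow. We write $\fb(n,e,H)$ for the same minimum taken over bipartite host graphs.
\end{defn*}

\noindent The problem of determining $f(n,e,H)$ was raised in \cite{BEFGS,BEGS}, and appears in Chung and Graham's collection of problems of Erd\H{o}s \cite{CG}. For odd cycles of length at least seven it has recently been solved. Buci\'c, Chen, and Ma \cite{BCM} found the asymptotics of $f(n,e,C_{2k+1})$ for all $k\ge 4$ and $e>n^2/4$, by showing that two disjoint cliques sharing a palette are essentially optimal. For $C_7$, the case $e=\lfloor n^2/4\rfloor+1$ was settled by Shahab \cite{Sh} and by Plasma AI \cite{PA}, and the asymptotics at all larger densities by Davis \cite{D}. Shen and Zhang \cite{SZ} then obtained exact values for all these cycles when $n$ is large.

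Much less is known when $H$ is bipartite, in which case the problem is non-trivial at every positive density. Two edges are {\it strongly independent} if they form an induced matching. Suppose that $H$ is connected and bipartite, and fix $0<\alpha<1/2$. If $H$ has no two strongly independent edges, then $f(n,\alpha n^2,H)=o(n^2)$ (see \cite{BEFGS,BEGS}). This case is tied to Ruzsa--Szemer\'edi graphs, and we refer to \cite{LNX,SS} for later work. If $H$ does have two strongly independent edges, then $f(n,\alpha n^2,H)\ge \alpha'n^2$ for some $\alpha'>0$ and all large $n$ (see again \cite{BEFGS,BEGS}). For such graphs, then, the general problem becomes a question about the dependence on the density.

\begin{problem}\label{prob}
Let $H$ be a connected bipartite graph with two strongly independent edges. How does $f(n,\alpha n^2,H)/n^2$ depend on $\alpha$?
\end{problem}

\noindent Disjoint cliques sharing a palette give an upper bound of order $\alpha^2$, and in view of the results on long odd cycles one might expect this to be the truth. We show that for almost all $H$ the right order is instead $\alpha^3$.

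Let $\cH$ be the family of bipartite graphs of diameter three which have two strongly independent edges. The diameter condition means that any two vertices on the same side have a common neighbor. So $\cH$ contains $C_6$, the cube, and the incidence graphs of projective planes. It also contains a uniformly random spanning subgraph of $K_{s,s}$ with probability tending to one as $s\to\infty$. Our main result determines the order of magnitude of $f(n,e,H)$ for all these graphs, even if the density tends to zero quite quickly.

\begin{theorem}\label{main}
Let $H\in\cH$, and let $n$ be sufficiently large. For $2^{-\frac12\sqrt{\log n}}\,n^2\le e\le\binom n2$, we have
$$2\,\frac{e^3}{n^4}\le f(n,e,H)\le 1025\,\frac{e^3}{n^4}.$$
\end{theorem}

\noindent At small fixed densities our bounds are a factor of two apart, and for bipartite hosts they meet.

\begin{theorem}\label{constants}
Let $H\in\cH$ and $\eps>0$. If $\alpha>0$ is sufficiently small, $n$ is sufficiently large in terms of $H,\eps,\alpha$, and $e=\lfloor\alpha n^2\rfloor$, then
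$$(8-\eps)\frac{e^3}{n^4}\le f(n,e,H)\le \fb(n,e,H)\qquad\text{and}\qquad (16-\eps)\frac{e^3}{n^4}\le \fb(n,e,H)\le(16+\eps)\frac{e^3}{n^4}.$$
\end{theorem}

\noindent At the opposite end of the range almost every edge needs its own color, and the quantity of interest is the saving $e-f(n,e,H)$. Here we determine both the exponent and the leading constant.

\begin{theorem}\label{dense}
Let $H\in\cH$ and $\eps>0$. If $\mu>0$ is sufficiently small, $n$ is sufficiently large in terms of $H,\eps,\mu$, and $e=\binom n2-\lfloor\mu n^2\rfloor$, then
$$\left(2^{-5/3}-\eps\right)\mu^{4/3}n^2\le e-f(n,e,H)\le\left(2^{-5/3}+\eps\right)\mu^{4/3}n^2.$$
\end{theorem}

\noindent For comparison, the saving has order $\mu^{3/2}n^2$ for $C_7$ by \cite{D}, and order $\mu^2n^2$ for longer odd cycles by~\cite{BCM}.

The earlier result closest to Theorem~\ref{main} is due to Duke, Erd\H{o}s, and R\"odl \cite{DER}. They proved that a sufficiently dense graph has a subgraph with $\Omega(e^3/n^4)$ edges, any two of which lie on a common cycle of length at most six, and that this order is best possible. For $H=C_6$, the order of our lower bound is thus to be expected from their work. Their examples, however, only limit the size of such subgraphs, and do not provide colorings.

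\medskip

\noindent\textbf{Notation.} Logarithms are to base two, and $[D]:=\{1,\dots,D\}$. In a graph $G=(V,E)$, we write $N(x)$ and $d(x)$ for the neighborhood and the degree of $x$, and we set $\codeg(x,y):=|N(x)\cap N(y)|$, allowing $x=y$. An {\it arc} is an ordered pair $(x,y)$ with $xy\in E$, and it inherits the color of $xy$. Two arcs $(x,y)$ and $(x',y')$ are {\it consecutive} if $y=x'$ or $y'=x$. In particular, an arc and its reverse are consecutive. An edge-coloring is {\it $H$-rainbow} if every copy of $H$ is rainbow.

\medskip

\noindent\textbf{Organization.} Section~\ref{sec:sketch} outlines the arguments. Section~\ref{sec:prelim} collects some lemmas on which edges can share a color. We prove Theorems~\ref{main} and~\ref{constants} in Section~\ref{sec:sparse}, and Theorem~\ref{dense} in Section~\ref{sec:dense}.

\section{Proof sketch}\label{sec:sketch}
\noindent We begin with the upper bound in Theorem~\ref{main}. Take a bipartite host with parts $X,Y$ and density about $1/k$, and associate with an edge $xy$ the rectangle $N(x)\times N(y)\subset Y\times X$. Since $H$ has diameter three, two edges with disjoint rectangles never lie in a common copy of $H$. A rectangle takes up about a $1/k^2$ fraction of $Y\times X$, so there is room for $k^2$ edges of one color, whereas $k$ disjoint complete bipartite graphs achieve only $k$. The main task is to find a host in which this room can be used. We take $Y$ to be a set of partial functions, and $X$ to be the set of pairs consisting of an argument and a value. Leaving a few values undefined costs little density, but it lets the edges split exactly into groups of $k^2$ with disjoint rectangles (Lemma~\ref{base}). Taking powers of this graph keeps the number of vertices under control.

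For the lower bound, we attach to an arc $(x,y)$ the set of arcs inside its rectangle. If two such sets have a large intersection, then it contains a large complete bipartite graph, and unless the two arcs are consecutive this yields a copy of $H$ through both edges. So the sets of one color nearly form a packing. Their total size over all colors counts closed walks of length four, which we estimate by the Cauchy--Schwarz inequality.

To bound the saving in Theorem~\ref{dense}, we look for large families of edges which pairwise lie in a common copy of $H$. This is the method used for odd cycles in \cite{BCM,BEGS}. As in \cite[Lemma~3.1]{BCM}, we select the relevant vertices by a degree threshold. In our setting every threshold $\theta$ of order $\mu^{1/3}$ gives a family, and no fixed choice works for all hosts. If the saving is large, then each of these families must omit many edges. Integrating this information over $\theta$ forces more than $\mu n^2$ edges to be missing.

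\section{Preliminary lemmas on edges of the same color}\label{sec:prelim}
\noindent From now on we fix $H\in\cH$, and set $h:=|V(H)|$, $t:=h+4$, and $\kappa:=2t\,n^{2-1/t}$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, a bipartite graph with $n$ vertices in each part and more than $\kappa$ edges contains $K_{t,t}$. For an arc $(x,y)$ of a graph $G=(V,E)$, let
$$Q(x,y):=\{(u,v)\ |\ u\in N(x),\ v\in N(y),\ uv\in E\}.$$
Our first lemma is a criterion for two edges to lie in a common copy of $H$.

\begin{lemma}\label{common}
Let $(x,y)$ and $(x',y')$ be distinct, non-consecutive arcs of an $n$-vertex graph $G$. If $|Q(x,y)\cap Q(x',y')|>\kappa$, then $xy$ and $x'y'$ are distinct edges of some copy of $H$ in $G$.
\end{lemma}

\begin{proof}
The arcs are not consecutive, so $\{x,x'\}\cap\{y,y'\}=\emptyset$ and the two edges are distinct. View $Q(x,y)\cap Q(x',y')$ as a bipartite graph between two copies of $V$. It contains a product $U\times W$ with $|U|=|W|=t$, and $U\cap W=\emptyset$ as $G$ has no loops. After discarding $x,y,x',y'$, both sets still have at least $h$ vertices. All pairs between $W\cup\{x,x'\}$ and $U\cup\{y,y'\}$ are edges, except possibly $xy'$ and $x'y$.

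If $x\ne x'$ and $y\ne y'$, we embed the two sides of $H$ into these two sets, sending two strongly independent edges to $xy$ and $x'y'$. Such an embedding uses neither $xy'$ nor $x'y$. If $x=x'$ or $y=y'$, then all pairs between the two sets are edges, and we send two adjacent edges of $H$ to $xy$ and $x'y'$.
\end{proof}

The next lemma turns small pairwise intersections into a lower bound on the number of colors.

\begin{lemma}\label{packing}
Let $G$ be an $n$-vertex graph whose edges are colored with $r\le n^2$ colors, and let $\tau>0$. Assign to every arc $a$ a subset $S(a)$ of a finite non-empty set $\Omega$. Suppose that $|S(a)\cap S(a')|\le\tau^3|\Omega|$ whenever $a,a'$ are distinct, non-consecutive arcs of the same color. Then
$$\sum_a\frac{|S(a)|}{|\Omega|}\le 3r+14\tau n^2.$$
If, in addition, consecutive arcs are always assigned disjoint sets, then $3r$ may be replaced by $r$.
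\end{lemma}

\begin{proof}
The sum is at most $n^2$, so we may assume that $\tau<1/13$. Set $b:=1$ if the additional assumption holds, and $b:=3$ otherwise. In a family of pairwise consecutive arcs, no two arcs have the same first vertex and no two have the same second vertex. Hence each arc is consecutive with at most two others, and the family has at most three members. So in both cases a point of $\Omega$ lies in the sets of at most $b$ pairwise consecutive arcs.

Consider distinct arcs $a_1,\dots,a_m$ of one color, with $m\le5/\tau$, and let $\omega\in\Omega$. Among the arcs $a_i$ with $\omega\in S(a_i)$, discard one from each non-consecutive pair. At most $b$ arcs remain. Summing over $\omega$ gives
\begin{equation}\label{eq:onecolor}
\sum_{i=1}^m\frac{|S(a_i)|}{|\Omega|}\le b+\binom m2\tau^3\le b+13\tau<4.
\end{equation}
Call an arc $a$ heavy if $|S(a)|\ge\tau|\Omega|$. By \eqref{eq:onecolor}, no color has $\lceil4/\tau\rceil$ heavy arcs. We may therefore apply \eqref{eq:onecolor} to all heavy arcs of each color. The other arcs contribute at most $\tau n^2$ in total, so the whole sum is at most $(b+13\tau)r+\tau n^2\le br+14\tau n^2$.
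\end{proof}

For Theorem~\ref{dense} we also need the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS}.

\begin{lemma}\label{removal}
For every $\eta>0$ there is $\rho>0$ such that every $N$-vertex graph with at least $\eta N^2$ edge-disjoint triangles has at least $\rho N^3$ triangles.
\end{lemma}

It implies that $H$-rainbow colorings are almost proper. The way we treat paths of length two below, according to how many of them share their ends, is similar to F\"uredi's argument in \cite{F}.

\begin{lemma}\label{proper}
Let $\eta>0$, and let $n$ be sufficiently large. In any $H$-rainbow coloring of an $n$-vertex graph $G$, there is a set of at most $2\eta n^2$ edges outside of which adjacent edges have distinct colors.
\end{lemma}

\begin{proof}
Take a maximal family of edge-disjoint monochromatic paths of length two. If it has fewer than $\eta n^2$ members, then their edges form the desired set, so suppose otherwise. At most $\eta n^2/2$ of these paths have a center of degree less than $\eta n$. Let $\cC$ consist of the remaining ones, and set $K:=\lceil2h/\eta\rceil$.

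Suppose first that $K$ paths in $\cC$ have the same ends $x,x'$. Their centers are distinct, and have degree sum at least $K\eta n$. Vertices adjacent to fewer than $h$ of the centers account for at most $hn\le K\eta n/2$ of this sum, so at least $\eta n/2$ vertices are adjacent to at least $h$ centers. Hence some $h$ centers have at least $2^{-K}\eta n/2\ge h$ common neighbors. As $x,x'$ are among these, one of our paths lies in a copy of $K_{h,h}$, and so in a copy of $H$. This is impossible.

We can thus choose $\cC'\subset\cC$ with $|\cC'|\ge\eta n^2/(2K)$ in which no two paths have the same pair of ends. Write each path of $\cC'$ as $xyx'$, ordering its ends arbitrarily. Take three copies $V_1,V_2,V_3$ of $V$, and for each such path place a triangle on $x\in V_1$, $y\in V_2$, $x'\in V_3$. These triangles are edge-disjoint. By Lemma~\ref{removal}, their union has at least $\rho n^3$ triangles, for some $\rho=\rho(\eta,h)>0$. Each triangle of the union consists of the ends of a path in $\cC'$ and a common neighbor of these ends in $G$. Since $|\cC'|\le n^2$, at least $\rho n^2/2$ paths $xyx'$ in $\cC'$ satisfy $\codeg(x,x')\ge\rho n/2$.

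Set $\delta:=\rho^2/9$, and call an arc $(x,y)$ poor if more than $\rho n/4$ vertices $z\in N(x)$ have $\codeg(y,z)<\delta n$. There are at most $\delta n^3$ walks $yxz$ with $\codeg(y,z)<\delta n$, so at most $4\delta n^2/\rho<\rho n^2/2$ arcs are poor. As our paths are edge-disjoint, there is a path $xyx'$ in $\cC'$ for which $\codeg(x,x')\ge\rho n/2$ and $(x,y)$ is not poor. Then at least $\rho n/4$ vertices of $N(x)\cap N(x')$ have at least $\delta n$ neighbors in $N(y)$, and so
$$|Q(x,y)\cap Q(x',y)|\ge\rho\delta n^2/4>\kappa.$$
By Lemma~\ref{common}, this monochromatic path lies in a copy of $H$, a contradiction.
\end{proof}

\section{The order of magnitude}\label{sec:sparse}
\noindent In this section we prove Theorems~\ref{main} and~\ref{constants}, starting with the construction.

Let $G$ be a bipartite graph with parts $X,Y$. Its {\it density} is $|E(G)|/(|X||Y|)$. We say that a set of edges is {\bf separated} if any two distinct edges $xy,x'y'$ in it, with $x,x'\in X$, satisfy
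$$N(x)\cap N(x')=\emptyset\qquad\text{or}\qquad N(y)\cap N(y')=\emptyset.$$
No copy of $H$ contains two edges of a separated set. Indeed, $H$ is connected, so $x,x'$ would lie on the same side of this copy, and would have a common neighbor whether or not they are equal. The same applies to $y,y'$. Hence a coloring whose color classes are separated is $H$-rainbow.

The following construction is related to the decomposition of Kneser graphs into induced matchings (see \cite{FHS}), and to the arrays indexed by functions and argument--value pairs that are used in coded caching~\cite{YCTC}. Being separated is a stronger requirement than being an induced matching.

\begin{lemma}\label{base}
Let $D\ge k\ge2$ be integers. There is a bipartite graph of density $\frac{D-k+1}{kD}$, with at most $(2k)^D$ vertices in each part, whose edges can be partitioned into separated sets of size exactly $k^2$.
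\end{lemma}

\begin{proof}
Let $X:=[D]\times\mathbb Z_k$, and let $Y$ be the set of all $\mathbb Z_k$-valued functions whose domain is a subset of $[D]$ of size $D-k+1$. Join $(a,i)\in X$ to $y\in Y$ if $y(a)$ is defined and equals $i$. Both parts have size at most $(2k)^D$, and every $y\in Y$ has degree $D-k+1$, which gives the stated density.

Let $K=\{a_0<a_1<\dots<a_{k-1}\}\subset[D]$, and let $g:[D]\setminus K\to\mathbb Z_k$. For $i,j\in\mathbb Z_k=\{0,\dots,k-1\}$, set $x_{ij}:=(a_j,i)$, and let $y_{ij}$ be the function on $([D]\setminus K)\cup\{a_j\}$ given by
$$y_{ij}(a_j):=i,\qquad y_{ij}(a):=g(a)+j\quad\text{for }a\in[D]\setminus K.$$
Let $M(K,g)$ be the set of the $k^2$ distinct edges $x_{ij}y_{ij}$.

Every edge lies in exactly one such set. Indeed, if the edge joins $(a,i)$ to $y$, then $K$ has to consist of $a$ and the $k-1$ arguments at which $y$ is undefined. The position of $a$ in $K$ determines $j$, and then $g$ has to be $y-j$ restricted to $[D]\setminus K$. These choices do produce the given edge.

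It remains to check that $M(K,g)$ is separated. Let $(i,j)\ne(i',j')$. If $j=j'$, then $x_{ij}$ and $x_{i'j}$ have no common neighbor, since no function takes both values $i$ and $i'$ at $a_j$. If $j\ne j'$, then the domains of $y_{ij}$ and $y_{i'j'}$ meet in $[D]\setminus K$, where the two functions differ everywhere by $j-j'\ne0$. So $y_{ij}$ and $y_{i'j'}$ have no common neighbor.
\end{proof}

We now take powers and blow-ups of this graph.

\begin{lemma}\label{blowup}
Let $D\ge k\ge2$ and $\ell\ge1$ be integers, and set $N:=(2k)^{D\ell}$. If $n\ge 2N$ and
$$1\le e\le\left(\frac{D-k+1}{kD}\right)^{\ell}\left(\frac n2-N\right)^2,$$
then $\fb(n,e,H)\le\lceil e/k^{2\ell}\rceil$.
\end{lemma}

\begin{proof}
Let $X,Y$ be the parts of the graph from Lemma~\ref{base}. Join a vertex of $X^\ell$ to a vertex of $Y^\ell$ if they are adjacent in every coordinate. This graph has density $\left(\frac{D-k+1}{kD}\right)^\ell$, and the products of $\ell$ sets of the original partition divide its edges into sets of size $k^{2\ell}$. These are separated. Indeed, two distinct edges of one product differ in some coordinate, and two vertices with no common neighbor in one coordinate have no common neighbor at all.

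Next, replace each vertex of $X^\ell$ by $\lfloor n/(2|X|^\ell)\rfloor$ numbered copies, each vertex of $Y^\ell$ by $\lfloor n/(2|Y|^\ell)\rfloor$ numbered copies, and each edge by a complete bipartite graph. The density does not change, and each part now has between $n/2-N$ and $n/2$ vertices, so there are at least $e$ edges. For a set $M$ of the partition and numbers $i,j$, take the edges joining the $i$-th copy of $x$ to the $j$-th copy of $y$, for all $xy\in M$. This again gives a partition into separated sets of size $k^{2\ell}$.

Finally, keep $\lceil e/k^{2\ell}\rceil$ of these sets, give each of them its own color, delete all other edges, and add isolated vertices to reach $n$ vertices. The resulting coloring is $H$-rainbow.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{constants}]
We start with the upper bounds, noting that $f\le\fb$ by definition.

For Theorem~\ref{main}, write $e=\alpha n^2$. If $\alpha>1/32$, then $f(n,e,H)\le e\le1024\alpha^3n^2$. Otherwise, set $\ell:=\lfloor\log(1/\alpha)\rfloor-4\ge1$, $k:=2$, and $D:=2\ell$. By assumption, $2\le 2\ell\le\sqrt{\log n}-8$, so $N=2^{4\ell^2}\le n/8$. Using Bernoulli's inequality, we get
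$$\left(\frac{D-1}{2D}\right)^\ell\left(\frac n2-N\right)^2\ge2^{-\ell-1}\cdot\frac{9n^2}{64}\ge2^{-\ell-4}n^2\ge e.$$
Since $2^\ell>1/(32\alpha)$ and $\alpha^3n^2\ge1$, Lemma~\ref{blowup} gives $f(n,e,H)\le\lceil1024\alpha^2e\rceil\le1025\alpha^3n^2$.

For Theorem~\ref{constants}, set $\ell:=1$, $k:=\lfloor1/(4\alpha)\rfloor-2\ge 2$, and $D:=k^2$. Then
$$\frac{D-k+1}{kD}>\frac{k-1}{k^2}\ge\frac1{k+2}\ge4\alpha.$$
So Lemma~\ref{blowup} applies for large $n$, and gives
$$\fb(n,e,H)\le\frac{16\alpha^2e}{(1-12\alpha)^2}+1\le(16+\eps)\frac{e^3}{n^4}.$$

We turn to the lower bounds. Let $G=(V,E)$ be an $n$-vertex graph with an $H$-rainbow coloring that uses $r$ colors. By deleting edges, we may assume that $|E|=e$. Set $p:=2e/n^2$ and $\tau:=(\kappa/e)^{1/3}$. In both theorems $p\ge 2^{-\frac12\sqrt{\log n}}$, so $\tau=n^{-1/(3t)+o(1)}=o(p^3)$, uniformly in $e$. Define
$$W:=\sum_{(x,v)\in V^2}\codeg(x,v)^2\qquad\text{and}\qquad W':=\sum_{(x,v)\in V^2,\ v\notin N(x)}\codeg(x,v)^2.$$

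\begin{claim}\label{cl:walks}
We have $3r\ge \dfrac{W}{pn^2}-o(p^3n^2)$ and $r\ge \dfrac{W'}{pn^2}-o(p^3n^2)$.
\end{claim}

\begin{proof}
Let $\Omega$ be the set of all $pn^2$ arcs. By Lemma~\ref{common}, the sets $Q(x,y)$ of two distinct, non-consecutive arcs of the same color have at most $\kappa\le\tau^3|\Omega|$ common elements. The sum of $|Q(x,y)|$ over all arcs counts the choices of $x,v$ together with two of their common neighbors $y,u$, so it equals $W$. Lemma~\ref{packing} now gives the first inequality.

For the second, use the subsets $Q'(x,y):=\{(u,v)\in Q(x,y)\ |\ v\notin N(x)\}$, whose sizes sum to $W'$. For consecutive arcs $(x,y)$ and $(y,z)$, every $(u,v)\in Q'(x,y)$ has $v\in N(y)$, and every $(u,v)\in Q'(y,z)$ has $v\notin N(y)$. So these sets are disjoint, and the second part of Lemma~\ref{packing} applies.
\end{proof}

By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cherries}
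\sum_{(x,v)\in V^2}\codeg(x,v)=\sum_{y\in V}d(y)^2\ge p^2n^3,
\end{equation}
and hence $W\ge p^4n^4$. Since $p^3n^2=8e^3/n^4$, Claim~\ref{cl:walks} yields $r\ge(8/3-o(1))e^3/n^4$. This proves Theorem~\ref{main}.

For the lower bound on $f(n,e,H)$ in Theorem~\ref{constants}, where $p$ is small, we distinguish two cases according to the size of $W$.

\medskip
\noindent{\bf \underline{Case 1.}} We have $W\ge3p^4n^4$.

Here the first inequality of Claim~\ref{cl:walks} already gives $r\ge(1-o(1))p^3n^2\ge(8-\eps)e^3/n^4$.

\medskip
\noindent{\bf \underline{Case 2.}} We have $W<3p^4n^4$.

By the Cauchy--Schwarz inequality, the $pn^2$ pairs $(x,v)$ with $v\in N(x)$ contribute at most $\sqrt{pn^2W}\le\sqrt{3p}\,p^2n^3$ to the left-hand side of \eqref{eq:cherries}. The other pairs therefore contribute at least $(1-\sqrt{3p})p^2n^3$, and so $W'\ge(1-\sqrt{3p})^2p^4n^4$. By the second inequality of Claim~\ref{cl:walks},
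$$r\ge\left((1-\sqrt{3p})^2-o(1)\right)p^3n^2\ge(8-\eps)\frac{e^3}{n^4}.$$

Finally, suppose that $G$ is bipartite, with parts $X,Y$. Let $\Omega$ be the set of the $e$ arcs from $Y$ to $X$. Assign $Q(x,y)\subset\Omega$ to each arc $(x,y)$ with $x\in X$, and the empty set to all other arcs. Of two consecutive arcs, one is assigned the empty set. So Lemmas~\ref{common} and~\ref{packing} give
$$r+14\tau n^2\ge\frac1e\sum_{(x,v)\in X^2}\codeg(x,v)^2\ge\frac{1}{e|X|^2}\Bigg(\sum_{y\in Y}d(y)^2\Bigg)^2\ge\frac{e^3}{|X|^2|Y|^2}\ge\frac{16e^3}{n^4}.$$
As $\tau n^2=o(e^3/n^4)$, this finishes the proof of Theorem~\ref{constants}.
\end{proof}

\section{Nearly complete host graphs}\label{sec:dense}
\noindent In this section we prove Theorem~\ref{dense}. We write $m:=\lfloor\mu n^2\rfloor$ for the number of missing edges.

\begin{proof}[Proof of Theorem~\ref{dense}]
We first construct a coloring with the required saving. In $K_n$, choose disjoint vertex sets $F,A,B$ with
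$$|F|=\lfloor\mu n/2\rfloor,\qquad|A|=\lfloor2^{-2/3}\mu^{1/3}n\rfloor,\qquad|B|=\lfloor2^{-1/3}\mu^{2/3}n\rfloor.$$
Delete all edges between $A$ and $B$, and all edges meeting $F$ other than those between $F$ and $A$. This removes at most $|A||B|+|F|n\le\mu n^2$ edges. As $\mu$ is small, we can delete further edges avoiding $F\cup A\cup B$ until exactly $e$ edges remain.

A vertex of $F$ and a vertex of $B$ have no common neighbor. If a copy of $H$ contained both a vertex $x\in F$ and an edge inside $B$, then one end of this edge would be on the same side of the copy as $x$, and would have a common neighbor with $x$. So there is no such copy. We may thus pair edges between $F$ and $A$ with edges inside $B$, and use one color for each pair and one for each unpaired edge. This shows that
$$e-f(n,e,H)\ge\min\left\{|F||A|,\binom{|B|}2\right\}=2^{-5/3}\mu^{4/3}n^2-O(n).$$

For the other direction, set $c:=2^{-5/3}+\eps/2$. Splitting the integral at $\xi=(c/2)^{1/4}$, we find
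$$\int_0^\infty\min\left\{\sqrt{2c},\,c/\xi^2\right\}d\xi=2^{5/4}c^{3/4}>1.$$
So we can fix $0<\lambda<1/2$, depending only on $\eps$, with
\begin{equation}\label{eq:lambda}
\int_\lambda^{1/\lambda}\min\left\{\sqrt{2c},\,c/\xi^2\right\}d\xi>\frac{(1+\lambda)(1+2\lambda)}{1-\lambda}.
\end{equation}
We take $\mu$ sufficiently small in terms of $\lambda$, and set $I:=[\lambda\mu^{1/3},\mu^{1/3}/\lambda]$. In particular, $(1+\lambda)\theta\le\lambda$ for all $\theta\in I$.

Suppose that $G=(V,E)$ has $n$ vertices, exactly $e$ edges, and an $H$-rainbow coloring with $r$ colors, where $e-r>(c+\eps/2)\mu^{4/3}n^2$. We will derive a contradiction. The number of ordered pairs of vertices which are not arcs is
\begin{equation}\label{eq:nonarcs}
\sum_{z\in V}(n-d(z))=2m+n\le3\mu n^2.
\end{equation}
For $\theta\in I$, define
$$L_\theta:=\{z\in V\ |\ d(z)\le(1+\lambda)\theta n\},\qquad B_\theta:=\{z\in V\ |\ d(z)<(1-\theta)n\},$$
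and set $\sigma(\theta):=n^{-2}\sum_{z\in L_\theta}d(z)$, $b(\theta):=|B_\theta|/n$, and $s:=c\mu^{4/3}$.

\begin{claim}\label{cl:threshold}
For every $\theta\in I$, we have $\sigma(\theta)+b(\theta)^2/2\ge s$.
\end{claim}

\begin{proof}
Call an edge {\bf good} if it has no end in $L_\theta$ and at most one end in $B_\theta$. Let $xy$ and $x'y'$ be vertex-disjoint good edges, labeled so that $y,y'\notin B_\theta$. Both $N(x)\cap N(y')$ and $N(y)\cap N(x')$ have at least $\lambda\theta n\ge\lambda^2\mu^{1/3}n$ vertices. By \eqref{eq:nonarcs},
$$|Q(x,y)\cap Q(y',x')|\ge\left(\lambda^4\mu^{2/3}-3\mu\right)n^2\ge\mu n^2>\kappa,$$
so the two edges have different colors by Lemma~\ref{common}.

By Lemma~\ref{proper}, outside of a set of at most $\frac\eps2\mu^{4/3}n^2$ edges, adjacent edges also have different colors. Hence there are at most $r+\frac\eps2\mu^{4/3}n^2<e-sn^2$ good edges. On the other hand, at most $\left(\sigma(\theta)+b(\theta)^2/2\right)n^2$ edges are not good.
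\end{proof}

The shortage of missing edges gives a bound in the opposite direction, on average over $\theta$.

\begin{claim}\label{cl:budget}
We have $\displaystyle\int_I\left(b(\theta)+\frac{\sigma(\theta)}{\theta^2}\right)d\theta\le\frac{(1+\lambda)(1+2\lambda)}{1-\lambda}\,\mu$.
\end{claim}

\begin{proof}
Set $Z:=B_{\lambda\mu^{1/3}}$, and note that $L_\theta\subset B_\theta\subset Z$ for all $\theta\in I$. By \eqref{eq:nonarcs}, $|Z|\le3\mu^{2/3}n/\lambda$, so $|Z|^2\le\lambda\mu n^2$. At most $m$ edges are missing between $Z$ and $V\setminus Z$, and therefore
\begin{equation}\label{eq:Z}
\sum_{z\in Z}(n-d(z))\le m+|Z|^2\le(1+\lambda)\mu n^2.
\end{equation}
Write $d_z:=d(z)/n$. The integral in the claim equals $\frac1n\sum_{z\in Z}w(z)$, where
$$w(z):=\int_I\mathbf 1[\theta<1-d_z]\,d\theta+\int_I\mathbf 1\left[\theta\ge\frac{d_z}{1+\lambda}\right]\frac{d_z}{\theta^2}\,d\theta.$$
If $d_z>\lambda$, then the second integral vanishes, and $w(z)\le1-d_z$. If $d_z\le\lambda$, then the first integral is at most $\lambda$, and the second is at most $1+\lambda$. In either case $w(z)\le\frac{1+2\lambda}{1-\lambda}(1-d_z)$, and the claim follows from~\eqref{eq:Z}.
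\end{proof}

To combine the two claims, we check that for every $\theta\in I$,
\begin{equation}\label{eq:pointwise}
b(\theta)+\frac{\sigma(\theta)}{\theta^2}\ge\min\left\{\sqrt{2s},\,\frac s{\theta^2}\right\}.
\end{equation}
This is clear if $\sigma(\theta)\ge s$. Otherwise $\sigma(\theta)=qs$ for some $0\le q<1$, and Claim~\ref{cl:threshold} gives $b(\theta)\ge\sqrt{2(1-q)s}\ge(1-q)\sqrt{2s}$. The left-hand side of \eqref{eq:pointwise} is then at least a convex combination of $\sqrt{2s}$ and $s/\theta^2$, as required.

Integrating \eqref{eq:pointwise} and substituting $\theta=\mu^{1/3}\xi$, we obtain
$$\int_I\left(b(\theta)+\frac{\sigma(\theta)}{\theta^2}\right)d\theta\ge\mu\int_\lambda^{1/\lambda}\min\left\{\sqrt{2c},\,c/\xi^2\right\}d\xi.$$
By \eqref{eq:lambda}, this contradicts Claim~\ref{cl:budget}, and Theorem~\ref{dense} follows.
\end{proof}

We remark that the two assumptions on $H$ play separate roles. The diameter is needed for the constructions, while the strongly independent edges are needed for the lower bounds on $f$. Our results leave open the precise asymptotics at a fixed density, as well as the factor of two in Theorem~\ref{constants}. By that theorem, any improvement on the constant $16$ would have to come from a non-bipartite host graph.

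\begin{thebibliography}{99}

\bibitem{BCM} M. Buci\'c, K. Chen, and J. Ma, On a maximal anti-Ramsey conjecture of Burr, Erd\H{o}s, Graham, and S\'os, arXiv:2603.18952, 2026.

\bibitem{BEFGS} S. A. Burr, P. Erd\H{o}s, P. Frankl, R. L. Graham, and V. T. S\'os, Further results on maximal anti-Ramsey graphs, in \emph{Graph Theory, Combinatorics, and Applications, Vol.~1} (Kalamazoo, 1988), Wiley, 1991, 193--206.

\bibitem{BEGS} S. A. Burr, P. Erd\H{o}s, R. L. Graham, and V. T. S\'os, Maximal antiramsey graphs and the strong chromatic number, \emph{J. Graph Theory} \textbf{13} (1989), 263--282.

\bibitem{CG} F. Chung and R. Graham, \emph{Erd\H{o}s on Graphs: His Legacy of Unsolved Problems}, A K Peters, 1998.

\bibitem{D} C. Davis, with OpenAI Codex, The sharp density curve for seven-cycles, online research note, 2026.

\bibitem{DER} R. A. Duke, P. Erd\H{o}s, and V. R\"odl, More results on subgraphs with many short cycles, \emph{Congr. Numer.} \textbf{43} (1984), 295--300.

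\bibitem{ESS} P. Erd\H{o}s, M. Simonovits, and V. T. S\'os, Anti-Ramsey theorems, in \emph{Infinite and Finite Sets} (Keszthely, 1973), Colloq. Math. Soc. J\'anos Bolyai \textbf{10}, 1975, 633--643.

\bibitem{FHS} J. Fox, H. Huang, and B. Sudakov, On graphs decomposable into induced matchings of linear sizes, \emph{Bull. Lond. Math. Soc.} \textbf{49} (2017), 45--57.

\bibitem{F} Z. F\"uredi, The maximum number of edges in a minimal graph of diameter 2, \emph{J. Graph Theory} \textbf{16} (1992), 81--98.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} \textbf{3} (1954), 50--57.

\bibitem{LNX} M. Li, B. Ning, and T. Xie, Two problems of Burr, Erd\H{o}s, Graham, and S\'os on maximal anti-Ramsey functions for $P_4$, arXiv:2606.30505, 2026.

\bibitem{PA} Plasma AI, The seven-cycle case of the maximal anti-Ramsey conjecture, preprint, 2026.

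\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in \emph{Combinatorics} (Keszthely, 1976), Colloq. Math. Soc. J\'anos Bolyai \textbf{18}, 1978, 939--945.

\bibitem{SS} G. N. S\'ark\"ozy and S. M. Selkow, On an anti-Ramsey problem of Burr, Erd\H{o}s, Graham, and T. S\'os, \emph{J. Graph Theory} \textbf{52} (2006), 147--156.

\bibitem{Sh} A. Shahab, The Burr--Erd\H{o}s--Graham--S\'os conjecture for the seven-cycle, arXiv:2609.38286, 2026.

\bibitem{SZ} C. Shen and L. Zhang, The exact maximal anti-Ramsey function for odd cycles of length at least seven, arXiv:2612.32958, 2026.

\bibitem{YCTC} Q. Yan, M. Cheng, X. Tang, and Q. Chen, On the placement delivery array design for centralized coded caching scheme, \emph{IEEE Trans. Inform. Theory} \textbf{63} (2017), 5821--5833.

\end{thebibliography}

\end{document}
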